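\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pp}{\partial}
\newcommand{\nn}{\nabla}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title[Concentrated vortices in Euler flows]
{A short construction of concentrated vortices in Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'avila, del Pino, Musso and Wei used a gluing method to find smooth
two-dimensional Euler flows whose vorticity is close to a sum of Liouville
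bubbles that follow the Kirchhoff--Routh law. We give a short proof of their
theorem. A single correction step, repeated, produces approximate solutions of
any order, and a single weighted $L^2$ inequality keeps the true solution close
to them. The theorem as originally worded needs an adjustment, as we show by an
example. We prove it in the form that the gluing construction supports, with
sharper bounds.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth, bounded and simply connected domain. The
vorticity $\omega$ and the stream function $\Psi$ of an ideal incompressible
fluid in $\Omega$ satisfy
\begin{equation}\label{euler}
\begin{cases}
\omega_t+\nn^\perp\Psi\cdot\nn\omega=0 &\text{in }\Omega\times[0,T],\\
-\Delta\Psi=\omega &\text{in }\Omega\times[0,T],\\
\Psi=0 &\text{on }\pp\Omega\times[0,T],
\end{cases}
\end{equation}
where $(a,b)^\perp=(b,-a)$. For any $T>0$ and any initial vorticity in
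$C_c^\infty(\Omega)$ this system has a unique smooth solution, see
\cite{kato,mpbook}. We shall use no other result on the Euler equation.

\medskip
Our subject is the flows whose vorticity concentrates near $N$ moving points.
Let
\[
G(x,\xi)=4\log\frac1{|x-\xi|}-H(x,\xi)
\]
be the Dirichlet Green function, normalized by $-\Delta_xG=8\pi\delta_\xi$, and
fix nonzero real numbers $\kappa_1,\dots,\kappa_N$. The measure
$\sum_j8\pi\kappa_j\delta_{\xi_j(t)}$ formally solves \eqref{euler} when the
points obey the \emph{Kirchhoff--Routh law} \cite{lin}
\begin{equation}\label{KR}
\dot\xi_j=\nn_x^\perp\Big(-\kappa_jH(x,\xi_j)+\sum_{i\ne j}\kappa_iG(x,\xi_i)\Big)
\Big|_{x=\xi_j},\qquad j=1,\dots,N.
\end{equation}
Throughout the paper $\xi^0:[0,T]\to\Omega^N$ is a solution of \eqref{KR}
without collisions.

\medskip
Marchioro and Pulvirenti \cite{mp93} proved that concentrated solutions follow
\eqref{KR} in the sense of measures. Recent results \cite{meyer,caowang} control
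the position of nearly radial vortices, and their shape in integral norms, for
much longer times. A pointwise description of the cores was obtained by
D\'avila, del Pino, Musso and Wei \cite{ddmw}, with a gluing method that has
since been applied to other configurations \cite{leap,ddmp}. For $z\in\R^2$ set
\[
r=(\ve^2+|z|^2)^{1/2},\qquad \Gamma(z)=-4\log r,\qquad U(z)=\frac{8\ve^2}{r^4},
\]
so that Liouville's equation $-\Delta\Gamma=U=8\ve^2e^\Gamma$ holds. The model
for the solution is
\[
\omega_0(x,t;\xi)=\sum_{j=1}^N\kappa_jU(x-\xi_j(t)),\qquad
\Psi_0(x,t;\xi)=\sum_{j=1}^N\kappa_j\big[\Gamma(x-\xi_j(t))-H(x,\xi_j(t))\big].
\]
We give a short proof of the main result of \cite{ddmw}, in the following form.

\begin{theorem}\label{teo}
There is $C>0$ such that for all small $\ve>0$ there exist a smooth solution
$(\omega_\ve,\Psi_\ve)$ of \eqref{euler} and a smooth curve
$\xi^\ve:[0,T]\to\Omega^N$ for which, in $\Omega\times[0,T]$,
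\begin{gather}
|\xi^\ve-\xi^0|\le C\ve^2,\label{t1}\\
|\omega_\ve-\omega_0(\cdot\,;\xi^\ve)|
\le C\sum_{j=1}^N\frac{\ve^2}{\ve^2+|x-\xi^\ve_j|^2},\label{t2}\\
|\Psi_\ve-\Psi_0(\cdot\,;\xi^\ve)|+\ve\,|\nn(\Psi_\ve-\Psi_0(\cdot\,;\xi^\ve))|
\le C\ve^2.\label{t3}
\end{gather}
\end{theorem}

\begin{corollary}\label{coro}
Let $\phi_\ve=\omega_\ve-\omega_0(\cdot\,;\xi^0)$,
$\psi_\ve=\Psi_\ve-\Psi_0(\cdot\,;\xi^0)$ and $z_j=x-\xi_j^0(t)$. In
$\Omega\times[0,T]$,
\begin{equation}\label{c1}
|\phi_\ve|\le C\sum_{j=1}^N(\ve+|z_j|^2)\,U(z_j),\qquad
|\psi_\ve|+\ve|\nn\psi_\ve|\le C\sum_{j=1}^N\frac{\ve^2}{\ve+|z_j|}.
\end{equation}
There is $c>0$ such that, for every $\sigma\in(0,1)$ and all small $\ve$,
\begin{equation}\label{c2}
|\phi_\ve|\le\ve^\sigma|\omega_0(\cdot\,;\xi^0)|
\qquad\text{wherever}\quad \min_j|z_j|\le c\,\ve^{\sigma/2}.
\end{equation}
\end{corollary}

Theorem 1 in the arXiv version of \cite{ddmw} is worded differently. It asserts
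that $|\phi_\ve|\le\ve^\sigma\omega_0$ for small $\sigma>0$, and that
$|\psi_\ve|+\ve|\nn\psi_\ve|\le C\ve^2$, in the whole of $\Omega\times[0,T]$.
In that wording the theorem is false, already for one positive vortex in a disc.

\begin{prop}\label{no}
Assume that for some $j$ and some $t\in[0,T]$ the function in parentheses in
\eqref{KR}, taken with $\xi=\xi^0(t)$, has nonzero Hessian at $x=\xi^0_j(t)$.
Then no sequence of solutions of \eqref{euler} with $\ve\to0$ satisfies
\[
|\omega_\ve-\omega_0(\cdot\,;\xi^0)|\le o(1)\sum_{i=1}^NU(x-\xi_i^0)
\qquad\text{uniformly in }\Omega\times[0,T].
\]
The assumption holds for a single vortex in a disc, unless it is at the center.
\end{prop}

Theorem \ref{teo} departs from that wording in two respects, and both are
already present in the proof in \cite{ddmw}. First, the relative error in the
vorticity is small near the vortices, and is of order one at a fixed distance
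from them. Second, the bound \eqref{t3} refers to slightly corrected centers.
Indeed, the solution in \cite{ddmw} is built around centers
$\xi^0+O(\ve^2|\log\ve|)$, and its first corrections obey bounds of the form
\eqref{t2} and \eqref{t3}, see \cite[Proposition 3.1]{ddmw}. A displacement of
order $\ve^2$ changes $\Psi_0$ by order $\ve$ in the cores. For this reason
neither that argument nor ours gives \eqref{t3} inside the cores with $\xi^0$ in
place of $\xi^\ve$, and we do not claim it. Theorem \ref{teo} contains the
estimates for the vorticity and the stream function that the gluing construction
yields, and it removes the logarithm from the position of the centers.

\medskip
The proof in \cite{ddmw} builds an approximation through a series of different
inner and outer corrections. It then solves a coupled inner--outer system by
degree theory, using four orthogonality conditions for each vortex and a
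quadratic form that is coercive up to a logarithm. Our proof has two parts. We
repeat one correction step, valid at all distances from a vortex, until the
error is $O(\ve^M)$ with $M$ as large as we please. We then compare the result
with the solution of the initial value problem by Gronwall's inequality. There
is no inner--outer system, orthogonality condition, coercivity estimate or fixed
point argument.

\medskip
Several ingredients come from earlier work. From \cite{ddmw} we take the
Liouville profile, the combination of transport equations with the linearized
Liouville operator, and the use of stereographic projection. The kernel of that
operator is classical \cite{bp}. The near conservation of the stream function
along trajectories is exploited in \cite{ddmw,meyer}. Our $L^2$ weight is the
one that makes the linearization at a decreasing radial vortex skew-symmetric.
This property reflects the conservation of the moment of inertia \cite{mp85}; it
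appears in \cite{gw} for the Gaussian and in \cite{gallay12} for general
profiles. Gallay \cite{gallay11} combined it with an approximate solution to
describe interacting viscous vortices. Making an approximation so accurate that
a crude stability estimate suffices is the strategy of Grenier \cite{grenier}.
Trading a fast term for a time derivative, with well-prepared data, is Kreiss's
bounded derivative principle \cite{kreiss}. To our knowledge the transport
estimate of Lemma \ref{transport} and the iteration based on it are new.

\medskip
Section \ref{scheme} describes the scheme of the proof. The approximation is
built in Section \ref{approx} from two linear lemmas, which are proved in
Section \ref{linear}. Section \ref{apriori} estimates the remainder, and Section
\ref{end} concludes the proofs of the results above.

\section{Scheme of the construction}\label{scheme}

\subsection{Notation}
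Constants are independent of $\ve$, and $\ve$ is taken as small as needed. We
extend $\xi^0$ as a collisionless solution of \eqref{KR} to an interval
$I=[-2\tau,T]$ with $\tau>0$. We fix $d>0$ such that, for $t\in I$, the closed
discs of radius $4d$ about the points $\xi_j^0(t)$ are disjoint and lie in
$\Omega$. Let $B=\{|z|\le2d\}$. We choose smooth cut-off functions $\zeta(z)$
and $\chi(t)$ with
\[
\zeta=1\text{ for }|z|\le d,\quad \operatorname{supp}\zeta\subset B,\qquad
\chi=0\text{ for }t\le-\tau,\quad \chi=1\text{ for }t\ge0 .
\]

We write $\{f,g\}=\nn^\perp f\cdot\nn g$ and let $\theta$ be the polar angle of
$z$. The mean of $f$ on circles about the origin is $\av f$, and
$\Pi f=f-\av f$. The bracket of a radial function with any function has zero
mean, and
\begin{equation}\label{rot}
\{\Gamma,f\}=4r^{-2}\pp_\theta f .
\end{equation}

We also set $\TT f=f-f(0)-\nn f(0)\cdot z$ and
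\begin{align*}
\NN f(z)&=-\frac1{2\pi}\int_{\R^2}\log|z-y|\,f(y)\,dy,\\
\KK f(z)&=-\frac1{2\pi}\int_{\R^2}
\Big(\log\frac{|z-y|}{|y|}+\frac{z\cdot y}{|y|^2}\Big)f(y)\,dy .
\end{align*}
Thus $\KK=\TT\NN$ on decaying functions, $\NN U=\Gamma$ and
$\KK U=\Gamma-\Gamma(0)$. The kernel of $\KK$ is homogeneous of degree zero and
is $O(|z|^2/|y|^2)$ for $|y|\ge2|z|$. By scaling, for continuous $f$,
\begin{equation}\label{Kbound}
|\KK f(z)|\le C|z|^{3/2}\sup_y|y|^{1/2}|f(y)|,
\end{equation}
and $-\Delta\KK f=f$ whenever the right hand side is finite.

An $\ve$-dependent smooth function $f$ on $\R^2\times I$ belongs to the class
$S^m$ if
\[
|\pp_t^k\nn^lf|\le C_{k,l}\,r^{m-l}\qquad\text{for all }k,l\ge0 .
\]
It belongs to $S_c^m$ if in addition it is supported in $B\times I$. The
following rules are immediate:
\begin{gather*}
r^m\in S^m,\qquad S^mS^n\subset S^{m+n},\qquad \{S^m,S^n\}\subset S^{m+n-2},\\
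\ve^aS^m\subset S^{m+a}\quad\text{and}\quad S_c^{m+a}\subset S_c^m
\qquad\text{for }a\ge0 .
\end{gather*}
A smooth function of an element of $S^0$ is in $S^0$. If all derivatives of $h$
are bounded on $B\times I$, then $\zeta\TT h\in S_c^2$. The operators $\Pi$ and
\[
\pp_\theta^{-1}f(z):=\frac1{2\pi}\int_0^{2\pi}s\,f(e^{is}z)\,ds
\]
preserve each class, since they are built from rotations, and
$\pp_\theta\pp_\theta^{-1}f=\Pi f$.

\subsection{The equations in the moving frames}
Consider profiles $w=(w_1,\dots,w_N)$ supported in $B$, and centers $\xi$ with
$|\xi_j-\xi_j^0|\le d$. Let
\begin{equation}\label{star}
\omega_*(x,t)=\sum_{j=1}^N\kappa_jw_j(x-\xi_j(t),t),
\end{equation}
and let $\Psi_*$ be its stream function. For $z\in B$ we have
$\Psi_*(\xi_j+z)=\kappa_j(\NN w_j+h_j)(z)$, where
\begin{equation}\label{h}
h_j(z;\xi,w)=\sum_{i=1}^N\frac{\kappa_i}{8\pi\kappa_j}
\int G_{ij}(\xi_j+z,\xi_i+y)\,w_i(y)\,dy,
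\end{equation}
with $G_{jj}=-H$ and $G_{ij}=G$ for $i\ne j$. For $z,y\in B$ these kernels are
harmonic in $z$ and in $y$, and all their derivatives are bounded. Writing
$8\pi\delta$ for the choice $w_i=8\pi\delta_0$ for all $i$, the law \eqref{KR}
reads $\dot\xi_j=\kappa_j\nn^\perp h_j(0;\xi,8\pi\delta)$. We put
$h_j^0=h_j(\cdot\,;\xi^0,8\pi\delta)$.

We let each center move with the velocity field of $\omega_*$:
\begin{equation}\label{centers}
\dot\xi_j=\kappa_j\nn^\perp\big(\NN w_j+h_j(\cdot\,;\xi,w)\big)(0),
\qquad \xi(0)=\xi^0(0).
\end{equation}
The velocity relative to the $j$th center is then
$\kappa_j\nn^\perp(\Gamma+\KK(w_j-U)+\TT h_j)$. Given functions $P_j\in S_c^2$,
we define
\begin{equation}\label{DR}
D_{P_j}=\pp_t+\kappa_j\{\Gamma+P_j,\cdot\,\},\qquad
R_j=\zeta\,\big(\KK(w_j-U)+\TT h_j\big)-P_j ,
\end{equation}
so that
\begin{equation}\label{vel}
\nn^\perp\Psi_*(\xi_j+z)-\dot\xi_j=\kappa_j\nn^\perp(\Gamma+P_j+R_j)
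\qquad\text{for }|z|\le d .
\end{equation}
If the profiles are supported in $|z|<d$, then $\omega_*$ solves \eqref{euler}
as soon as $D_{P_j}w_j=0$ and $R_j=0$ for all $j$.

\subsection{The approximate and the true solution}
We take $P=(P_1,\dots,P_N)$ as the unknown. For a given $P$ we solve
$D_{P_j}w_j=0$ exactly. The rapid rotation forces $w_j$ to be nearly constant on
streamlines, so a change $q$ in $P_j$ changes $w_j$ by $U\Pi q$ at main order.
To cancel an error $R_j$ it is therefore enough to solve
$q-\KK(U\Pi q)=R_j$, a form of the linearized Liouville equation. This reduces
the error by a factor $\ve^{1/2}$, and it can be repeated any number of times.

The true solution is the one with initial vorticity $\omega_*(\cdot,0)$. We
measure its distance to $\omega_*$ in $L^2$ with the weight $r^6$. Since
$r^6\nn U=-32\ve^2z$, the large terms in the energy identity cancel.

\section{Construction of an approximate solution}\label{approx}

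This section is devoted to the following result.

\begin{prop}\label{aprox}
Let $M\ge1$. There exist a number $A$, functions $P_j\in S_c^2$ and
$\Theta_j\in\Gamma+S_c^2$, profiles $w_j$, and a solution $\xi=\xi^0+o(1)$ of
\eqref{centers} on $I$, such that for every $j$:
\begin{enumerate}
\item[(i)] $D_{P_j}\Theta_j=D_{P_j}w_j=0$ for $t\in[0,T]$;
\item[(ii)] $\Theta_j\ge A$ on the support of $w_j$, and $\Theta_j\le A-1$ for
$|z|\ge d$;
\item[(iii)] $w_j-U\in\ve^2S^{-2}$ and $w_j-U-U\Pi P_j\in\ve^2S^0$;
\item[(iv)] $R_j\in\ve^MS_c^{3/2}$.
\end{enumerate}
\end{prop}

\subsection{Two linear equations}
We need two lemmas, whose proofs are given in Section \ref{linear}. The first
says that transport by a perturbed vortex causes no loss in the classes $S_c^m$,
although the angular velocity is of order $r^{-2}$.

\begin{lemma}\label{transport}
Let $P\in S_c^2$, $\kappa\ne0$ and $D_P=\pp_t+\kappa\{\Gamma+P,\cdot\,\}$. Let
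$E\in S_c^m$ vanish for $t\le-\tau$, and let $g$ be the solution of $D_Pg=E$
that vanishes for $t\le-\tau$. Then $g\in S_c^m$. If $\av E=0$, then
$g\in S_c^{m+2}$.
\end{lemma}

\begin{lemma}\label{elliptic}
The operator $\KK$ maps $S^{-1/2}$ into $S^{3/2}$. For every $R\in S^{3/2}$
there is $p\in S^{3/2}$ with $p-\KK(U\Pi p)=R$.
\end{lemma}

By linearity, both lemmas apply to data multiplied by a power of $\ve$.

\subsection{The transported profiles}
Let $P_j^0=\zeta\TT h_j^0$. We call $P$ \emph{admissible} if
$P_j-P_j^0\in\ve^{1/2}S_c^{3/2}$ for all $j$. This implies $P_j\in S_c^2$. In
this subsection we drop the index $j$.

Since $\Gamma+P=(\Gamma+\Pi P)+\av P$, and $\{\av P,\Gamma\}=0$, we have
\[
D_P(\Gamma+\Pi P)=E(P):=\pp_t\Pi P+\kappa\{\av P,\Pi P\}.
\]
The function $E(P)$ belongs to $S_c^2$ and has zero mean. Let $g$ be the
solution of $D_Pg=-\chi E(P)$ that vanishes for $t\le-\tau$. By Lemma
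\ref{transport}, $g\in S_c^4$. The function
\[
\Theta=\Gamma+\Pi P+g
\]
satisfies $D_P\Theta=0$ for $t\in[0,T]$.

Now let $P'=P+q$, where $q\in\ve^aS_c^{3/2}$ and $a\ge\frac12$, and mark with a
prime the objects associated with $P'$. Then
\[
D_{P'}(g'-g)=-\chi\,\big(\pp_t\Pi q+\kappa\{\av q,\Pi P'\}
+\kappa\{\av P,\Pi q\}\big)-\kappa\{q,g\}.
\]
The first term on the right is in $\ve^aS_c^{3/2}$ and has zero mean. The second
is in $\ve^aS_c^{7/2}$. Both vanish for $t\le-\tau$, so Lemma \ref{transport}
gives
\begin{equation}\label{dTheta}
\Theta'-\Theta-\Pi q=g'-g\in\ve^aS_c^{7/2}.
\end{equation}

Choose $A$ so large that the functions $\Theta$ associated with $P^0$ satisfy
$\Theta\le A-2$ for $|z|\ge d$. By \eqref{dTheta}, for any admissible $P$ and
small $\ve$ we have $\Theta\le A-1$ for $|z|\ge d$. Fix a smooth function $F$
with $F(s)=0$ for $s\le A$ and $F(s)=e^s$ for $s\ge A+1$, and define
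\[
w=8\ve^2F(\Theta).
\]
Properties (i) and (ii) of Proposition \ref{aprox} then hold.

\begin{lemma}\label{profile}
For every admissible $P$, property {\rm(iii)} holds. For $P'=P+q$ as above,
\begin{equation}\label{dw}
w'-w-U\Pi q\in\ve^{2+a}S_c^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Outside $B$ we have $w=w'=P=q=0$, and the claims are clear. Since
$\Theta-\Gamma$ and $\Theta'-\Gamma$ are bounded, there is $d_0>0$, independent
of $\ve$, such that $\Theta,\Theta'\ge A+1$ for $|z|\le d_0$. In that disc
\[
w=Ue^{\Pi P+g},\qquad w'-w=w\,(e^{\Theta'-\Theta}-1).
\]
Write $e^s=1+s+s^2b(s)$ with $b$ smooth. The first identity gives (iii), because
$U\in\ve^2S^{-4}$, $\Pi P\in S_c^2$ and $g\in S_c^4$. In the second,
$s=\Theta'-\Theta$ lies in $\ve^aS_c^{3/2}\subset S_c^2$. Hence $s^2$ and
$(e^{\Pi P+g}-1)s$ lie in $\ve^aS_c^{7/2}$, and \eqref{dw} follows from
\eqref{dTheta}.

For $d_0\le|z|\le2d$ the weight $r$ is comparable to $1$. There the claims only
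say that all derivatives of the functions in (iii) are $O(\ve^2)$ and that those
of the function in \eqref{dw} are $O(\ve^{2+a})$. This follows from the chain
rule and \eqref{dTheta}.
\end{proof}

\subsection{The centers}
For admissible $P$ we determine $\xi$ from \eqref{centers}, and we regard
$h_j=h_j(z;\xi(t),w(t))$ as a function on $B\times I$.

\begin{lemma}\label{cen}
The solution of \eqref{centers} exists on $I$. The functions $\xi-\xi^0$ and
$h_j-h_j^0$ are $O(\ve^{1/2})$, with all their derivatives. If $P'=P+q$ with
$q_j\in\ve^aS_c^{3/2}$ and $a\ge\frac12$, then $\xi'-\xi$ and $h_j'-h_j$ are
$O(\ve^{a+1/2})$, with all their derivatives.
\end{lemma}

\begin{proof}
We have $\int_B\ve^2r^{-5/2}|z|^{-1}dz\le C\ve^{1/2}$. Therefore, if
$v=(v_1,\dots,v_N)$ is the restriction to $B$ of functions in
$\ve^{2+a}S^{-5/2}$, then
\begin{equation}\label{small}
\nn\NN v_j(0)=O(\ve^{a+1/2}),\qquad h_j(z;\xi,v)=O(\ve^{a+1/2}),
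\end{equation}
with all derivatives in $z$, $\xi$ and $t$. Split
$w_j=U1_B+(w_j-U)1_B$. The first part is radial, so it does not contribute to
$\nn\NN w_j(0)$, and by the mean value property it acts in \eqref{h} as
$(8\pi+O(\ve^2))\delta_0$. By (iii), the second part satisfies \eqref{small}
with $a=0$. Thus \eqref{centers} is a smooth $O(\ve^{1/2})$ perturbation of
\eqref{KR}. Gronwall's inequality and differentiation of the system give the
first assertions. The last one follows in the same way from \eqref{small},
since $w_j'-w_j\in\ve^{2+a}S_c^{-5/2}$ by \eqref{dw}.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{aprox}}
Only (iv) remains to be arranged. For $P=P^0$ the error is
\[
R_j=\zeta\KK(w_j-U)+\zeta\TT(h_j-h_j^0).
\]
Since $w_j-U\in\ve^2S^{-2}\subset\ve^{1/2}S^{-1/2}$, Lemmas \ref{elliptic} and
\ref{cen} show that $R_j\in\ve^{1/2}S_c^{3/2}$.

Suppose that $P$ is admissible and that $R_j\in\ve^aS_c^{3/2}$ for all $j$, with
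$a\ge\frac12$. Lemma \ref{elliptic} provides $p_j\in\ve^aS^{3/2}$ with
$p_j-\KK(U\Pi p_j)=R_j$. We set
\[
P_j'=P_j+q_j,\qquad q_j=R_j+\zeta\KK(U\Pi p_j)\in\ve^aS_c^{3/2}.
\]
Then $P'$ is admissible, and by \eqref{DR} its error is
\[
R_j'=\zeta\KK(w_j'-w_j-U\Pi p_j)+\zeta\TT(h_j'-h_j).
\]
The function $q_j-p_j$ vanishes for $|z|\le d$, so
$U\Pi(q_j-p_j)\in\ve^{2+a}S^{-1/2}$. By \eqref{dw} and Lemma \ref{elliptic}, the
first term of $R_j'$ is in $\ve^{2+a}S_c^{3/2}$. By Lemma \ref{cen}, the second
is in $\ve^{a+1/2}S_c^2$. Hence $R_j'\in\ve^{a+1/2}S_c^{3/2}$, and finitely many
steps give (iv). \qed

\section{Proof of the linear estimates}\label{linear}

\subsection{The transport equation}

\begin{proof}[Proof of Lemma \ref{transport}]
By \eqref{rot} the equation is
\[
D_Pg=\pp_tg+\lambda\,\pp_\theta g+v\cdot\nn g=E,\qquad
\lambda=4\kappa r^{-2},\quad v=\kappa\nn^\perp P\in S_c^1 .
\]
Outside $B$ the characteristics are circles about the origin. Thus $g$ is smooth
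and supported in $B$. We use the complex derivatives
$\pp^\alpha=\pp_t^{\alpha_0}\pp_z^{\alpha_1}\pp_{\bar z}^{\alpha_2}$, for which
$\pp^\alpha\pp_\theta=(\pp_\theta+i(\alpha_1-\alpha_2))\pp^\alpha$. Fix $n$ and
let
\[
Q=\sum_{|\alpha|\le n}\big|r^{\alpha_1+\alpha_2-m}\,\pp^\alpha g\big|^2 .
\]
For $|\alpha|\le n$, differentiation of the equation gives
\begin{multline}\label{comm}
\big(D_P+i(\alpha_1-\alpha_2)\lambda\big)\pp^\alpha g\\
=\pp^\alpha E-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta
\Big(\pp^\beta\lambda\;\pp^{\alpha-\beta}\pp_\theta g
+\pp^\beta v\cdot\nn\pp^{\alpha-\beta}g\Big).
\end{multline}
On the right we substitute, from the equation itself,
\[
\pp_\theta g=\lambda^{-1}\,(E-\pp_tg-v\cdot\nn g).
\]
Since $\beta\ne0$, only derivatives of $g$ of order at most $n$ occur. Since
$\lambda\in S^{-2}$, $\lambda^{-1}\in S^2$ and $v\in S^1$, the right hand side
of \eqref{comm} is bounded by $Cr^{m-\alpha_1-\alpha_2}(1+Q^{1/2})$. The
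coefficient $i(\alpha_1-\alpha_2)\lambda$ is purely imaginary, so it does not
contribute to $D_P|\pp^\alpha g|^2$. Moreover $|D_Pr|=|v\cdot\nn r|\le Cr$. We
conclude that
\[
|D_PQ|\le C(1+Q).
\]
As $Q=0$ for $t\le-\tau$, Gronwall's inequality along characteristics gives
$Q\le C$. Hence $g\in S_c^m$.

If $\av E=0$, let $g_1=\lambda^{-1}\pp_\theta^{-1}E\in S_c^{m+2}$. Then
$D_P(g-g_1)=-\pp_tg_1-v\cdot\nn g_1\in S_c^{m+2}$, and the first part applies to
$g-g_1$.
\end{proof}

\subsection{The linearized Liouville equation}

\begin{proof}[Proof of Lemma \ref{elliptic}]
The weight $r$ is comparable to $r(z_0)$ on the disc $|z-z_0|<r(z_0)/2$, and
$U\in S^{-2}$. Interior elliptic estimates on these discs show the following:
if $|\pp_t^ku|\le C_kr^{3/2}$ for all $k$, and if $\Delta u$ or $\Delta u+Uu$
belongs to $S^{-1/2}$, then $u\in S^{3/2}$. With \eqref{Kbound}, this proves the
first assertion.

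Let $X$ be the space of continuous functions on $\R^2$ with finite norm
$\sup r^{1/2}|f|$. We claim that $1-U\KK$ is invertible on $X$, with a bound
independent of $\ve$. By scaling we may take $\ve=1$. For $f$ in the unit ball,
$U\KK f$ is $O(r^{-5/2})$ and locally bounded in $C^1$, so $U\KK$ is compact. It
suffices to prove injectivity. If $f=U\KK f$, then $u=\KK f$ satisfies
\[
\Delta u+Uu=0,\qquad |u|\le C|z|^{3/2}.
\]
The Fourier coefficients of $u$ of order $\pm k$ solve a second order equation
in $\rho=|z|$, whose solutions bounded near $0$ are the multiples of
\[
\rho^k\,\frac{k+1+(k-1)\rho^2}{1+\rho^2}.
\]
This function is not $O(\rho^{3/2})$ at the origin if $k\le1$, nor at infinity
if $k\ge2$. Thus $u=0$ and $f=0$, which proves the claim.

Now $U\Pi R\in\ve^2S^{-5/2}\subset S^{-1/2}$. Let $f=(1-U\KK)^{-1}(U\Pi R)$. All
time derivatives of $f$ are bounded in $X$, and $\Pi f=f$ because $U\KK$
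commutes with rotations. The function $u=\KK f$ solves $\Delta u+Uu=-U\Pi R$, so
$u\in S^{3/2}$ by \eqref{Kbound} and the first paragraph. Finally, $p=R+u$
satisfies $U\Pi p=f$, that is, $p-\KK(U\Pi p)=R$.
\end{proof}

\section{A priori bounds for the remainder}\label{apriori}

\begin{prop}\label{stab}
Let $k\ge0$, and let $\omega_*$ be given by \eqref{star} and Proposition
\ref{aprox} with $M=k+11$. The solution $(\omega,\Psi)$ of \eqref{euler} with
$\omega(\cdot,0)=\omega_*(\cdot,0)$ satisfies $|\omega-\omega_*|\le C\ve^k$ in
$\Omega\times[0,T]$.
\end{prop}

\begin{proof}
Let $\vp=\omega-\omega_*$ and $\psi=\Psi-\Psi_*$. We work on the largest
interval $[0,T_*]\subset[0,T]$ on which
\begin{equation}\label{boot}
\|\nn\psi\|_{L^\infty(\Omega)}\le\ve^{k+3}.
\end{equation}
All constants below are independent of $T_*$.

\medskip
\emph{Step 1: a pointwise bound.}
In the variable $z=x-\xi_j(t)$, let $D$ denote the material derivative along the
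true flow. By \eqref{vel},
\[
D=D_{P_j}+\{\psi+\kappa_jR_j,\cdot\,\}\qquad\text{for }|z|\le d .
\]
In that disc (i), (iv) and \eqref{boot} give
\begin{equation}\label{Dr}
|Dr|\le Cr,\qquad |D\Theta_j|\le C\ve^{k+2}.
\end{equation}
By (ii), a particle that starts in the support of $w_j(\cdot,0)$ cannot reach
$|z|=d$. Hence the solution of $DW_j=0$, $W_j(\cdot,0)=w_j(\cdot,0)$, is
supported in $|z|<d$. Setting $\vp_j=W_j-w_j$, we obtain
$\vp=\sum_j\kappa_j\vp_j(x-\xi_j,t)$ and
\begin{equation}\label{eqphi}
D\vp_j=-\{\psi+\kappa_jR_j,w_j\},\qquad \vp_j(\cdot,0)=0,\qquad\int\vp_j\,dz=0 .
\end{equation}
The last identity holds because $W_j$ and $w_j$ are both transported by
divergence-free fields. Since $|\nn w_j|\le C\ve^{-3}$, integration along
trajectories gives
\begin{equation}\label{Linf}
\|\vp\|_{L^\infty(\Omega)}\le C\ve^k .
\end{equation}

\medskip
\emph{Step 2: a weighted $L^2$ estimate.}
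Let $Y(t)^2=\sum_j\int r^6\vp_j^2\,dz$. We first show that
\begin{equation}\label{two}
\int r|\vp_j|\,dz\le C\ve^{-1}Y,\qquad
\|\nn\psi\|_{L^2(\Omega)}\le C\ve^{-2}Y .
\end{equation}
The first bound follows from the Cauchy--Schwarz inequality, since
$\int r^{-4}=\pi\ve^{-2}$. For the second, extend $\psi$ by zero. The Poincar\'e
inequality on the sphere, after stereographic projection, provides constants
$c_j$ with $\int U\,|\psi(\xi_j+z)-c_j|^2dz\le C\|\nn\psi\|_{L^2}^2$. Using
$\int\vp_j=0$ and $r^{-6}\le\ve^{-4}U$, we get
\[
\|\nn\psi\|_{L^2}^2=\sum_j\kappa_j\int\big(\psi(\xi_j+z)-c_j\big)\vp_j\,dz
\le C\ve^{-2}\,Y\,\|\nn\psi\|_{L^2},
\]
which proves \eqref{two}.

By (iii), $r^6\nn w_j=-32\ve^2z+O(\ve^2r^3)$. We multiply \eqref{eqphi} by
$r^6\vp_j$ and integrate. With \eqref{Dr} and (iv) this gives
\begin{multline}\label{energy}
\frac{d}{dt}\int r^6\vp_j^2\le CY^2
+C\ve^2\Big|\int\vp_j\,z\cdot\nn^\perp\psi\,\Big|\\
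+C\ve^2\,Y\,\|\nn\psi\|_{L^2}+C\ve^{M+2}\int r|\vp_j| .
\end{multline}
In the second term $\psi=\kappa_j(\NN\vp_j+\tilde h_j)$, where $\tilde h_j$ is
given by \eqref{h} with $\vp_i$ in place of $w_i$. The self-interaction vanishes
by antisymmetry:
\[
\int\vp_j\,z\cdot\nn^\perp\NN\vp_j\,dz
=\frac1{2\pi}\iint\frac{z\cdot y^\perp}{|z-y|^2}\,\vp_j(z)\vp_j(y)\,dy\,dz=0 .
\]
The kernels in \eqref{h} are smooth and $\int\vp_i=0$, so
$|\nn\tilde h_j|\le C\sum_i\int|y|\,|\vp_i|\,dy\le C\ve^{-1}Y$. By \eqref{two},
the second and third terms on the right of \eqref{energy} are at most $CY^2$,
and the last is at most $C\ve^MY$. Therefore
\[
\frac{d}{dt}Y^2\le CY^2+C\ve^{2M},\qquad Y(0)=0,
\]
and $Y\le C\ve^M$ on $[0,T_*]$.

\medskip
\emph{Step 3: continuation.}
We have $\|\vp\|_{L^2}\le C\ve^{-3}Y\le C\ve^{k+8}$. Elliptic regularity and
\eqref{Linf} give
\[
\|\nn\psi\|_{L^\infty}\le C\|\vp\|_{L^4}
\le C\|\vp\|_{L^2}^{1/2}\,\|\vp\|_{L^\infty}^{1/2}\le C\ve^{k+4}.
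\]
For small $\ve$ this improves \eqref{boot}. Hence $T_*=T$, and \eqref{Linf} is
the desired estimate.
\end{proof}

\section{Conclusion of the proofs}\label{end}

\subsection{Proof of Theorem \ref{teo}}
Let $(\omega_\ve,\Psi_\ve)$ be the solution in Proposition \ref{stab} with
$k=2$, and let $\xi^\ve=\xi$. Then $\omega_\ve-\omega_*=O(\ve^2)$, and so
$\Psi_\ve-\Psi_*=O(\ve^2)$ in $C^1(\overline\Omega)$. It is enough to prove the
estimates for $(\omega_*,\Psi_*)$. By (iii), and since $w_j$ and $P_j$ vanish
outside $B$,
\begin{equation}\label{dec}
w_j=U+U\Pi P_j+\varrho_j,\qquad |U\Pi P_j|\le C\ve^2r^{-2},\qquad
|\varrho_j|\le C\ve^2(1+|z|)^{-4}.
\end{equation}
This gives \eqref{t2}. It also gives, for any harmonic function $u\in C^1(B)$,
\begin{equation}\label{mean}
\int u\,w_j\,dz=8\pi u(0)+O\big(\ve^2\|u\|_{C^1(B)}\big).
\end{equation}
Indeed, we integrate over $B$, use the mean value property for the term $U$, and
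replace $u$ by $u-u(0)$ in the term $U\Pi P_j$, which has zero mean.

\medskip
\emph{The stream function.}
Since $\NN U=\Gamma$, the difference $\Psi_*-\Psi_0(\cdot\,;\xi)$ equals
\[
\sum_j\kappa_j\Big[\NN(U\Pi P_j+\varrho_j)(x-\xi_j)
+H(x,\xi_j)-\frac1{8\pi}\int H(x,\xi_j+y)\,w_j(y)\,dy\Big].
\]
The terms with $H$ add up to $O(\ve^2)$ in $C^1(\overline\Omega)$ by
\eqref{mean}, and $\NN\varrho_j$ is $O(\ve^2)$ in $C^1$ on bounded sets. As
$U\Pi P_j$ has zero mean on circles, we may subtract from the kernel of $\NN$
any function of $z$ and $|y|$. Thus, for $z\ne0$,
\begin{align*}
|\NN(U\Pi P_j)(z)|&\le C\ve^2\int_{\R^2}
\Big|\log\frac{|z-y|}{\max(|z|,|y|)}\Big|\,\frac{dy}{|y|^2}\le C\ve^2,\\
|\nn\NN(U\Pi P_j)(z)|&\le C\ve^2\int_{\R^2}\frac{dy}{(\ve^2+|y|^2)\,|z-y|}
\le C\ve .
\end{align*}
The first integral converges and, by scaling, does not depend on $z$. This
proves \eqref{t3}.

\medskip
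\emph{The centers.}
By (i), the mass $m_j=\int w_j$ is constant on $[0,T]$. Let
$b_j=m_j^{-1}\int z\,w_j\,dz$. By \eqref{mean}, $m_j=8\pi+O(\ve^2)$ and
$b_j=O(\ve^2)$. From (i) and \eqref{vel} we obtain
\[
\dot\xi_j+\dot b_j=\frac{\kappa_j}{m_j}\int w_j\,
\nn^\perp(\NN w_j+h_j-R_j)\,dz .
\]
The term with $\NN w_j$ vanishes by antisymmetry, and the term with $R_j$ is
$O(\ve^M)$. Applying \eqref{mean} in $z$, and then in the variable $y$ of
\eqref{h}, we find
\[
\dot\xi_j+\dot b_j=\kappa_j\nn^\perp h_j(0;\xi,8\pi\delta)+O(\ve^2).
\]
Hence $\xi+b$ solves \eqref{KR} up to an error $O(\ve^2)$, and it starts within
$O(\ve^2)$ of $\xi^0(0)$. Gronwall's inequality gives \eqref{t1}. \qed

\subsection{Proof of Corollary \ref{coro}}
By \eqref{t1}, replacing $\xi_j^\ve$ by $\xi_j^0$ changes $U$ by $O(\ve U)$,
$\Gamma$ by $O(\ve^2/r)$ and $\nn\Gamma$ by $O(\ve^2/r^2)$. Since
$8\ve^2/r^2=r^2U$, the estimates \eqref{c1} follow from \eqref{t2} and
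\eqref{t3}. Where $|z_j|\le c\,\ve^{\sigma/2}$, the terms with $i\ne j$ in
$\omega_0$ and in the bound for $\phi_\ve$ are
$O(\ve^2)=O\big((\ve+|z_j|)^4U(z_j)\big)$. There we have
$|\omega_0|\ge\frac12|\kappa_j|U(z_j)$ and
$|\phi_\ve|\le C(\ve+c^2\ve^\sigma)U(z_j)$. This gives \eqref{c2} if $c$ is
small. \qed

\subsection{Proof of Proposition \ref{no}}
Suppose that such a sequence exists. Then
$\omega_\ve-\omega_0(\cdot\,;\xi^0)\to0$ in $L^1(\Omega)$, uniformly in $t$.
Locally uniformly away from the curves $\xi_i^0$ we have
\[
\ve^{-2}\omega_\ve\to\beta:=\sum_i\frac{8\kappa_i}{|x-\xi_i^0|^4},\qquad
\nn\Psi_\ve\to\nn\Psi^s,\qquad \Psi^s:=\sum_i\kappa_iG(x,\xi_i^0).
\]
We divide the first equation in \eqref{euler} by $\ve^2$ and pass to the limit
in divergence form. It follows that
$\beta_t+\nn^\perp\Psi^s\cdot\nn\beta=0$ away from the curves. In the variable
$z=x-\xi_j^0(t)$ this reads
\[
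\pp_t\beta+\kappa_j\{-4\log|z|+\TT h_j^0,\,\beta\}=0,
\]
and $\beta-8\kappa_j|z|^{-4}$ is smooth near $z=0$. Therefore
$\{\TT h_j^0,|z|^{-4}\}=O(|z|^{-1})$, that is,
$\pp_\theta\TT h_j^0=O(|z|^5)$. The quadratic part of $h_j^0$ is then radial as
well as harmonic, so it vanishes. This contradicts the assumption.

In the unit disc $H(x,\xi)=-4\log|1-x\bar\xi|$ in complex notation, and its
Hessian in $x$ is nonzero whenever $\xi\ne0$. \qed

\end{document}
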